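\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{eg}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\title{Finitely and non-finitely related words without schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasson used chain, crown and maelstrom words to give three criteria for a finite monoid to be non-finitely related. We prove all three by one short argument that starts from the definition of finite relatedness. The pigeonhole principle glues the cyclic shifts of a word into an operation, and an extremal argument shows that no word induces this operation. The proof needs fewer hypotheses than the original. In particular, it establishes the crown criterion without an identity that Sapir noted to be missing from its hypotheses. We also shorten the proofs that $M(A_\kappa)$ and $M(asabtb)$ are finitely related, and recover Glasson's results on direct products, chains of varieties and adjoined identities.
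\end{abstract}
\maketitle

\section{Introduction}

Evaluating a word in a semigroup $\bS$ defines an operation on $S$, called a \emph{term function}. When $\bS$ is finite, its term functions are exactly the operations that preserve all subsemigroups of all finite powers of $\bS$. If finitely many of these relations already single out the term functions, then $\bS$ is \emph{finitely related}.

Davey, Jackson, Pitkethly and Szab\'o \cite{DJPS} proved that finite commutative semigroups and finite nilpotent semigroups have this property, and Dolinka \cite{Dolinka} did the same for finite bands. Mayr \cite{Mayr} found that the six-element Brandt monoid does not, and Steindl \cite{Steindl} found a nilpotent monoid that does not. Glasson \cite[Theorems 4.4, 4.13 and 4.18]{Glasson} then obtained large classes of non-finitely related monoids from three interlocking patterns: chain, maelstrom and crown words.

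Glasson's proofs rest on the characterisation of finite relatedness by \emph{schemes} \cite{DJPS}. For each pattern he assigns a word to every pair of variables, checks that these words are consistent, and proves a separate lemma to exclude a common term. Sapir \cite[Theorem 3.1]{Sapir} turned this method into one sufficient condition and applied it to a fourth pattern. Her proof also builds a scheme, checking cases according to the parities and coincidences of indices, and her applications use inductive descriptions of the patterns. In a footnote to that theorem she points out that an identity required by the method is missing from Glasson's crown criterion.

We keep the idea, due to Steindl and Glasson, of closing a pattern into a cycle. A scheme has to cut this cycle open at letters of both parities. The definition of finite relatedness turns out to require only that there be \emph{many} places to cut. We therefore cut at the odd letters alone. All cuts then give the same word up to renaming, their consistency is exactly the commutation hypothesis, and the missing identity, which concerns the even letters, is never called for. One short lemma on cycles then deals with both crowns and maelstroms. We show that:
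\begin{itemize}
\item All three criteria hold, with no bound on the exponent in Glasson's condition (ii) and with no island condition for crowns (Theorem \ref{thm_main}). This is the main result, and its proof uses no cited theorem.
\item The finite relatedness of $M(A_\kappa)$ and $M(asabtb)$, also due to Glasson, needs neither schemes nor normal forms (Theorems \ref{thm_limited} and \ref{thm_asabtb}).
\item His results on inherent non-finite relatedness, direct products, alternating chains and adjoined identities follow (Corollaries \ref{cor_inherent}, \ref{cor_product}, \ref{cor_chain} and \ref{cor_identity}).
\end{itemize}
A reader interested only in the main result needs Lemma \ref{lem_local} and Sections \ref{sec_patterns}--\ref{sec_cycle}.

\section{Preliminaries}

\subsection{Finitely related semigroups}

Let $X=\{x_1,\dots,x_n\}$ be a set of letters. We regard an $n$-ary operation on $S$ as a function of assignments $\theta\colon X\to S$. A non-empty word $\bw$ induces the term function $\theta\mapsto\theta(\bw)$. A finite semigroup is \emph{finitely related} if its term functions are exactly the operations preserving some finite set of finitary relations.

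We write $\bu\approx\bv$ when the semigroup under discussion satisfies this identity, and call $\bu$ an \emph{isoterm} if $\bu\approx\bv$ implies $\bu=\bv$. The \emph{content} of a word is its set of letters. The word $\bw[Y]$ is obtained from $\bw$ by deleting the letters outside $Y$. In a monoid, deleting a letter amounts to assigning it $1$, so $\bu\approx\bv$ implies $\bu[Y]\approx\bv[Y]$.

The following observation is standard.

\begin{lemma}\label{lem_local}
Let $\bS$ be a finite semigroup. Suppose that for every $k$ there is an operation $f$ on $S$ that is not a term function, but that on any $k$ assignments agrees with some term function. Then $\bS$ is non-finitely related.
\end{lemma}
\begin{proof}
Suppose that relations of arity at most $k$ determine the term functions. Applying $f$ coordinatewise to members of such a relation evaluates $f$ at no more than $k$ assignments, so it has the same result as applying a term function. Hence $f$ preserves the relations and is a term function, a contradiction.
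\end{proof}

The rest of this section is not used in the proof of the main result. For $i<j$, the \emph{identification minor} $f_{ij}$ is obtained from $f$ by substituting $x_j$ for $x_i$.

\begin{theorem}[{\cite[Theorems 2.9 and 2.11]{DJPS}}]\label{thm_djps}
Let $\bS$ be a finite semigroup.
\begin{enumerate}[label=(\arabic*)]
\item Let $k\geq|S|$. Suppose that every operation of arity greater than $k$ whose identification minors are all term functions is itself a term function. Then $\bS$ is finitely related, and is said to have term degree at most $k$.
\item If $\mathbf T$ is finite and generates the same variety $V(\bS)$ as $\bS$, then $\mathbf T$ is finitely related if and only if $\bS$ is.
\end{enumerate}
\end{theorem}

In (1) it suffices to consider operations that depend on all their variables, since any other operation is obtained from one of its minors by renaming a variable.

\subsection{Nilpotent monoids and their operations}

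A \emph{nilpotent monoid} is obtained by adjoining an identity to a semigroup $N$ with $N^d=\{0\}$ for some $d$. We take $d$ least. The powers of $N$ decrease strictly until they reach $\{0\}$, so $d\leq|N|$. The \emph{support} of an assignment is the set of letters not sent to $1$. The next lemma condenses observations found in \cite[Section 3]{Steindl}.

\begin{lemma}\label{lem_small}
Let $\bS$ be a finite nilpotent monoid and let $n\geq|S|+2$. Suppose that $f\colon S^X\to S$ depends on all its variables and that its identification minors are term functions.
\begin{enumerate}[label=(\roman*)]
\item For each $Y\subseteq X$ with $|Y|\leq n-2$, some word $\bu_Y$ with content $Y$ agrees with $f$ on all assignments with support contained in $Y$. In particular, $\bu_Y[Z]\approx\bu_Z$ for $Z\subseteq Y$.
\item If $\bw$ has content $X$ and $\bw[Y]\approx\bu_Y$ whenever $|Y|<d$, then $\bw$ induces $f$.
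\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bt_{ij}$ induce $f_{ij}$, so that $f(\theta)=\theta(\bt_{ij})$ whenever $\theta(x_i)=\theta(x_j)$. Fix a letter $x$ and consider the words $\bt_{ij}$ with $x\notin\{x_i,x_j\}$. Sending $x$ to $0$ and the other letters to $1$ shows that either all of these words contain $x$ or none does. As $n-1>|S|$, every assignment takes equal values at two letters other than $x$. So in the second case $f$ would not depend on $x$. Hence $\bt_{ij}$ contains every letter outside $\{x_i,x_j\}$.

For (i), take $\bu_Y=\bt_{ij}[Y]$ with $x_i,x_j\notin Y$. For (ii), it remains to show that $f(\theta)=0$ when the support $Y$ of $\theta$ has at least $d$ letters. If $|Y|\leq n-2$, this follows from (i). Otherwise choose $i<j$ with $\theta(x_i)=\theta(x_j)$, and note that $\bt_{ij}$ contains at least $n-3\geq d$ letters of $Y$.
\end{proof}

\section{Nilpotent monoids from sets of words}

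Let $W$ be a finite set of words, not all empty. The nilpotent monoid $M(W)$ consists of $0$ and the factors of words in $W$, including the empty word. The product of two factors is their concatenation if that is again a factor, and $0$ otherwise; see \cite{Perkins}. Every factor is an isoterm for $M(W)$: assign each of its letters to itself and all other letters to $0$. Also, $M(W\cup W')$ is a subdirect product of $M(W)$ and $M(W')$.

For a finite non-empty alphabet $A$ and $\kappa\geq1$, let $A_\kappa$ be the set of words over $A$ in which no letter occurs more than $\kappa$ times. As in \cite{Glasson,Steindl}, we build a word by ordering occurrences of letters. Lemma \ref{lem_small} then makes the verification immediate.

\begin{theorem}[{\cite[Theorem 3.2]{Glasson}}]\label{thm_limited}
The monoid $M(A_\kappa)$ is finitely related, with term degree at most $|M(A_\kappa)|+1$.
\end{theorem}
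\begin{proof}
Take $f$ and the words $\bu_Y$ as in Lemma \ref{lem_small}, noting that $n-2\geq3$. By Theorem \ref{thm_djps} it suffices to find a word $\bw$ as in part (ii) of that lemma. If $|A|=1$, the monoid is commutative and $\bw=\prod_{x\in X}\bu_{\{x\}}$ will do.

Let $|A|\geq2$. Then every word in at most two letters, each occurring at most $\kappa$ times, is an isoterm. Call $x$ \emph{light} if $\bu_{\{x\}}$ has length at most $\kappa$, and \emph{heavy} otherwise. Across all the words $\bu_Y$ that contain them, a heavy letter therefore occurs more than $\kappa$ times, a light letter occurs a fixed number of times, and two occurrences of light letters come in a fixed order. This order is transitive because any three letters lie in one $\bu_Y$. List the occurrences of light letters in this order, and append $x^{\kappa+1}$ for each heavy $x$, to obtain $\bw$.

If a heavy letter of $Y$ is not sent to $1$, then both $\bw[Y]$ and $\bu_Y$ have value $0$. Once the heavy letters are deleted, the two words coincide. Thus $\bw[Y]\approx\bu_Y$.
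\end{proof}

\begin{corollary}\label{cor_inherent}
Every finite nilpotent monoid lies in the variety of a finitely related monoid. That is, none is inherently non-finitely related.
\end{corollary}
\begin{proof}
Let $|A|=2$ and suppose that $M(A_d)$ satisfies $\bu\approx\bv$. By the isoterms just used, the same letters occur more than $d$ times in $\bu$ and in $\bv$, and deleting them leaves equal words. Such an identity holds in $N^1$ whenever $N^d=\{0\}$.
\end{proof}

\section{Chain, crown and maelstrom words}

This section proves the main result. We record what is needed about the three patterns, show how to glue words into an operation, and apply this to the cyclic shifts of a pattern.

\subsection{The three patterns}\label{sec_patterns}

Fix positive integers $p$ and $q$. We need the words of \cite[Section 4]{Glasson} only for an even number of letters.

\begin{definition}\label{defn_patterns}
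For even $n\geq2$, the \emph{chain}, \emph{maelstrom} and \emph{crown} words are
\begin{align*}
\cC_n&=x_1^p\Bigl(\prod_{k=1}^{n-1}x_{k+1}^px_k^q\Bigr)x_n^q,\\
\cM_n&=x_1^p\Bigl(\prod_{k=1}^{n/2-1}x_{2k+1}^px_{2k}^p\Bigr)x_n^p\;\cdot\;(x_{n-1}^qx_n^q)(x_{n-3}^qx_{n-2}^q)\dots(x_1^qx_2^q),\\
\cR_n&=x_1^p\Bigl(\prod_{k=1}^{n/2-1}x_{2k+1}^px_{2k}^{p+q}x_{2k-1}^q\Bigr)x_n^{p+q}x_{n-1}^q.
\end{align*}
For chains and crowns, $\bu*\bv$ means $\bu\bv$. For maelstroms, it means the word obtained by inserting $\bv$ at the dot in $\bu$.
\end{definition}

In particular, $\cC_2(x,y)=\cM_2(x,y)=x^py^px^qy^q$ and $\cR_2(x,y)=x^py^{p+q}x^q$. Let $\cP$ stand for $\cC$, $\cM$ or $\cR$. Two facts can be read from the definition.
\begin{enumerate}[label=(P\arabic*)]
\item For even $m$ with $2\leq m<n$, the words
\[
\cP_m(x_1,\dots,x_m)*\cP_{n-m}(x_{m+1},\dots,x_n)\quad\text{and}\quad\cP_n
\]
coincide once $x_{m+1}$ is deleted. Indeed, the second is obtained from the first by moving the first block $x_{m+1}^p$ to the left past $x_m^q$, $x_m^p$ or $x_m^{p+q}x_{m-1}^q$, respectively.
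\item We have $\cC_n[x_r,x_{r+1}]=\cC_2(x_r,x_{r+1})$ for $r<n$. For maelstroms and crowns, let $r$ be odd and $s$ even. If $|r-s|=1$, then $\cP_n[x_r,x_s]=\cP_2(x_r,x_s)$. Otherwise, writing $x,y$ for these two letters in order of index,
\[
\cM_n[x,y]=x^py^{p+q}x^q\quad\text{and}\quad\cR_n[x,y]=x^{p+q}y^{p+q}.
\]
\end{enumerate}
Property (P1) corresponds to the first of the two splitting conditions in \cite[Theorem 3.1]{Sapir}. Her second condition concerns letters of even index, at which crown words do not split: for $p=q=1$, deleting $x_2$ from $\cR_4$ leaves $x_1x_3x_1x_4^2x_3$. We will not need it.

\subsection{Gluing words into an operation}

For $\alpha\geq1$, consider the identity
\begin{equation}\label{eqn_gather}
z_1xz_2x\cdots z_\alpha x\approx x^\alpha z_1z_2\cdots z_\alpha.
\end{equation}
In a product of elements of a monoid, it allows any $\alpha$ equal factors to be moved to the front. Further copies can then follow one at a time, since $s^\alpha gs=s(s^{\alpha-1}gs)=s^{\alpha+1}g$. Thus if a factor appears at least $\alpha$ times, or is $1$, all its copies can be moved to the front.

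\begin{lemma}\label{lem_glue}
Let $\bS$ be a finite monoid satisfying \eqref{eqn_gather}, let $k\geq1$, and let $C\subseteq X$ have at least $\alpha|S|^k$ elements. Let $\bw_c$, for $c\in C$, be rearrangements of one word with content $X$, such that
\[
\bw_c[X\setminus\{c,c'\}]\approx\bw_{c'}[X\setminus\{c,c'\}]\qquad\text{for all }c,c'\in C.
\]
Then there is an operation $f\colon S^X\to S$ such that
\begin{enumerate}[label=(\alph*)]
\item on any $k$ assignments, $f$ agrees with one of the words $\bw_c$;
\item $f(\theta)=\theta(\bw_c)$ whenever $c\in C$ and $\theta(c)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $c\in C$ \emph{free} for $\theta$ if $\theta(c)$ is $1$ or is the value of at least $\alpha$ letters. Any $k$ assignments $\theta_1,\dots,\theta_k$ have a common free letter, because the map $c\mapsto(\theta_1(c),\dots,\theta_k(c))$ from $C$ to $S^k$ has a fibre of size at least $\alpha$. So (a) and (b) hold if we put
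\[
f(\theta)=\theta(\bw_c)\qquad\text{for any $c$ that is free for $\theta$.}
\]
To see that this is well defined, let $c$ and $c'$ be free for $\theta$, and let $Y$ consist of the letters whose value is neither $\theta(c)$ nor $\theta(c')$. Moving all factors equal to $\theta(c)$ or $\theta(c')$ to the front gives
\[
\theta(\bw_c)=g\,\theta(\bw_c[Y])\quad\text{and}\quad\theta(\bw_{c'})=g\,\theta(\bw_{c'}[Y]),
\]
with the same $g$, since the words are rearrangements of each other. The right-hand sides are equal because $c,c'\notin Y$.
\end{proof}

\subsection{Closing a pattern into a cycle}\label{sec_cycle}

Let $n\geq6$ be even. Place $x_1,\dots,x_n$ in this order around a cycle, reading indices modulo $n$, and call a letter \emph{odd} or \emph{even} according to its index. The next lemma is a variant of the classical fact that a crown poset is not the intersection of two linear orders; see \cite{BFR}.

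\begin{lemma}\label{lem_cycle}
There are no functions $\lambda,\rho\colon X\to\mathbb Z$ such that an odd letter $x$ and an even letter $y$ are neighbours on the cycle exactly when
\begin{equation}\label{eqn_orders}
\lambda(x)<\lambda(y)\quad\text{and}\quad\rho(x)<\rho(y).
\end{equation}
\end{lemma}
\begin{proof}
Among the odd letters choose $x$ with $\lambda(x)$ largest. Name its neighbours $y,y'$ so that $\rho(y)\leq\rho(y')$, and let $x'$ be the other neighbour of $y$. Then $\lambda(x')\leq\lambda(x)<\lambda(y')$ and $\rho(x')<\rho(y)\leq\rho(y')$. So $x'$ is also a neighbour of $y'$, which forces $n=4$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $\bS$ be a finite monoid. Suppose that for some $p,q\geq1$ and some $\cP\in\{\cC,\cM,\cR\}$ the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\bS$ satisfies $\bu*\bv\approx\bv*\bu$ whenever $\bu=\cP_m(x_1,\dots,x_m)$ and $\bv=\cP_n(y_1,\dots,y_n)$ with $m,n$ even;
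\item $\bS$ satisfies \eqref{eqn_gather} for some $\alpha\geq1$;
\item $\cP_2$ is an isoterm for $\bS$;
\item if $\cP=\cM$, then every word $\bv$ with $\bv\approx x^py^{p+q}x^q$ begins and ends with the same letter.
\end{enumerate}
Then $\bS$ is non-finitely related.
\end{theorem}
\begin{proof}
Given $k$, let $n=6\alpha|S|^k$ and let $C$ be the set of odd letters. To $x_i\in C$ attach the word
\[
\bw_i=\cP_n(x_i,x_{i+1},\dots,x_{i-1}),
\]
in which every letter occurs $p+q$ times. For odd $i<j$, put $\bu=\cP_{j-i}(x_i,\dots,x_{j-1})$ and $\bv=\cP_{n-j+i}(x_j,\dots,x_{i-1})$. By (P1), once $x_i$ and $x_j$ are deleted, $\bw_i$ coincides with $\bu*\bv$ and $\bw_j$ with $\bv*\bu$. So, by (i) and (ii), Lemma \ref{lem_glue} supplies an operation $f$. By Lemma \ref{lem_local}, it suffices to show that $f$ is not a term function.

Suppose that a word $\bt$ induces $f$. Given two letters $x,y$, choose an odd letter $x_i$ different from both. Lemma \ref{lem_glue}(b) gives $\bt[x,y]\approx\bw_i[x,y]$. The shift to $x_i,\dots,x_{i-1}$ preserves parity, and $x,y$ are consecutive in this list exactly when they are neighbours on the cycle. Thus (P2) describes $\bt[x,y]$ up to $\approx$, and for neighbours it describes $\bt[x,y]$ exactly, by (iii). In particular, each letter $z$ occurs $p+q$ times in $\bt$. Write $\pi_h(z)$ for the position of its $h$-th occurrence.

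\emph{Chains.} For every $r$ modulo $n$, the word $\bt[x_{r-1},x_r]$ begins with $x_{r-1}$. So no letter can be the first letter of $\bt$.

\emph{Maelstroms.} Take $\lambda=\pi_1$ and $\rho=\pi_{p+q}$. For odd $x$ and even $y$, condition \eqref{eqn_orders} says that $\bt[x,y]$ begins with $x$ and ends with $y$. This holds for neighbours, and by (iv) it fails for non-neighbours. This contradicts Lemma \ref{lem_cycle}.

\emph{Crowns.} Take $(\lambda,\rho)=(\pi_p,-\pi_{p+1})$ on odd letters and $(\lambda,\rho)=(\pi_1,-\pi_{p+q})$ on even letters. Now \eqref{eqn_orders} says that $\bt[x,y]$ is the isoterm $x^py^{p+q}x^q$. This holds for neighbours. It fails for non-neighbours, where $\bt[x,y]$ is equivalent to $x^{p+q}y^{p+q}$ or $y^{p+q}x^{p+q}$. Again this contradicts Lemma \ref{lem_cycle}.
\end{proof}

The first-letter argument for chains is Glasson's \cite[Lemma 4.3]{Glasson}.

Theorem \ref{thm_main} contains Theorems 4.4, 4.13 and 4.18 of \cite{Glasson}. Each of those assumes (i), (ii) and (iii), and requires in addition that $\alpha\leq2p+2q$ and that $x^\alpha\approx x^{\alpha+\beta}$ for some $\beta\geq 1$. Theorem 4.13 there also assumes that $\{x^py^{p+q}x^q,\,y^px^{p+q}y^q\}$ is an \emph{island}, that is, a whole $\approx$-class, and this implies (iv). Theorem 4.18 there has an island condition of its own, which we have not used.

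From now on, let $A=\{a,b\}$ and $B_\kappa=A_\kappa\cup\{a^\kappa b^\kappa ab\}$. The following examples and their consequences are those of \cite{Glasson}.

\begin{eg}\label{eg_four}
The monoids $M(abab)$, $M(abab,aabb)$, $M(abba)$ and $M(B_\kappa)$ are non-finitely related.
\end{eg}
\begin{proof}
For the first three use $\cC$, $\cM$ and $\cR$ respectively, with $p=q=1$. For the last use $\cC$ with $p=\kappa$ and $q=1$. Let $W$ be the defining set of words and put $e=p+q$. Condition (ii) holds in every nilpotent monoid, with $\alpha=d$, and (iii) holds because $\cP_2(a,b)\in W$.

The two sides of (i) agree if all letters of $\bu$, or all letters of $\bv$, are sent to $1$. Otherwise both sides are $0$. Indeed, no word of $W$ is longer than $2e$, so a non-zero value would use exactly one letter from each of $\bu$ and $\bv$. It would be a member of $W$ of the form $g^eh^e$, or $ghhg$ for maelstroms, with $g,h\in A$. There is no such member.

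For (iv), let $M(abab,aabb)$ satisfy $\bv\approx xyyx$. The empty word and $xx$ are isoterms, so $\bv$ is a rearrangement of $xyyx$. It is none of the isoterms $xyxy$, $yxyx$, $xxyy$, $yyxx$, and is therefore $xyyx$ or $yxxy$.
\end{proof}

\begin{corollary}\label{cor_product}
The product $M(abab,aabb)\times M(abba)$ is finitely related, although neither factor is.
\end{corollary}
\begin{proof}
Up to interchanging $a$ and $b$, the words of $A_2$ are the factors of $abab$, $aabb$ and $abba$. So the product generates $V(M(A_2))$. Apply Theorems \ref{thm_djps}(2) and \ref{thm_limited}, and Example \ref{eg_four}.
\end{proof}

\begin{corollary}\label{cor_chain}
The monoids $M(A_2),M(B_2),M(A_3),M(B_3),\dots$ are alternately finitely and non-finitely related, and generate a strictly ascending chain of varieties.
\end{corollary}
\begin{proof}
We have $A_\kappa\subseteq B_\kappa\subseteq A_{\kappa+1}$. Theorem \ref{thm_limited} and Example \ref{eg_four} give the alternation, and Theorem \ref{thm_djps}(2) makes the inclusions of varieties strict.
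\end{proof}

\section{Adjoining an identity to a non-finitely related semigroup}

Adapting a construction of Lee \cite{Lee}, Glasson \cite[Corollary 5.4]{Glasson} showed that adjoining an identity can make a semigroup finitely related. The operations built above give this directly.

\begin{corollary}\label{cor_identity}
Let $\mathbf N=M(A_2)\setminus\{1\}$ and $\mathbf T=M(abab)\times\mathbf N$. Then $\mathbf T$ is non-finitely related and $\mathbf T^1$ is finitely related.
\end{corollary}
\begin{proof}
Given $k$, take $f$ and the words $\bw_i$ from the proof of Theorem \ref{thm_main} for $M(abab)$. Each $\bw_i$ has length greater than $4$, so is constantly $0$ on $\mathbf N$. The operation $(f,0)$ on $T$ therefore agrees with some $\bw_i$ on any $k$ assignments. It is not a term function, since $f$ is not. So Lemma \ref{lem_local} applies.

On the other hand, $\mathbf T^1$ is isomorphic to the submonoid $T\cup\{(1,1)\}$ of $M(abab)\times M(A_2)$, which projects onto $M(A_2)$. As $abab\in A_2$, it follows that $V(\mathbf T^1)=V(M(A_2))$. Now use Theorems \ref{thm_djps}(2) and \ref{thm_limited}.
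\end{proof}

\section{A finitely related monoid with no finite basis}

The monoid $M(asabtb)$ is non-finitely based \cite[Lemma 5.5]{Jackson}. Glasson proved it finitely related by means of a normal form. We use instead a shortest-cycle argument, of the kind Steindl \cite{Steindl} used for free nilpotent monoids. For another sufficient condition for finite relatedness, see \cite[Section 6]{Sapir}.

\begin{theorem}[{\cite[Theorem 6.7]{Glasson}}]\label{thm_asabtb}
The monoid $M(asabtb)$ is finitely related.
\end{theorem}
\begin{proof}
Here $|S|=21$ and $d=7$. Take $f$ and the words $\bu_Y$ as in Lemma \ref{lem_small}; these words exist for $|Y|\leq21$. We use the isoterms $x$, $xy$, $xrx$ and $xrxyr'y$.

Call $x$ \emph{linear} if $\bu_{\{x\}}=x$, \emph{split} if $\bu_{\{x,r\}}=xrx$ for some letter $r\neq x$, and \emph{dead} otherwise. For each split $x$ fix such a letter $r=r_x$, which is necessarily linear. Call $Y$ \emph{admissible} if $|Y|\leq12$ and $r_x\in Y$ for every split $x\in Y$. Any six letters lie in an admissible set. For admissible $Y$, linear letters of $Y$ occur once in $\bu_Y$, split letters twice, and dead letters at least twice.

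Let $O$ consist of the linear letters and the two occurrences ${}_1x,{}_2x$ of each split letter. Call two distinct members of $O$ \emph{linked} unless they have the form ${}_1x,{}_1y$ or ${}_2x,{}_2y$. We claim that a linked pair has the same order in every $\bu_Y$ containing it, for $Y$ admissible. Any two such words have equivalent restrictions to their common letters, so we can argue with isoterms.
\begin{itemize}
\item The claim is clear for ${}_1x,{}_2x$, and for two linear letters it follows from the isoterm $xy$.
\item Let $r$ be linear and $x$ split. The isoterm $xrx$ detects whether $r$ lies between ${}_1x$ and ${}_2x$. If it does not, then $r$ lies on the same side of both as it does of $r_x$.
\item Consider ${}_2x$ and ${}_1y$ with $x\neq y$. If $r_x$ or $r_y$ lies between them, the previous case fixes their order. Otherwise the restriction to $x,y,r_x,r_y$ is $xr_xxyr_yy$ or $xr_xyxr_yy$. These are inequivalent, because the first is an isoterm.
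\end{itemize}

Join each linked pair by an arrow in this order. If there is a directed cycle, take a shortest one, $o_1\to\dots\to o_m\to o_1$. Any four vertices lie in one admissible $\bu_Y$, so $m\geq5$. As $o_3$ and $o_4$ are linked, one of them is linked to $o_1$. That arrow, in either direction, gives a shorter cycle, a contradiction. So we can list $O$ with all arrows pointing forwards. Append $x^3$ for each dead $x$ to obtain a word $\bw$.

By Lemma \ref{lem_small} and Theorem \ref{thm_djps}, it remains to prove $\bw[Y]\approx\bu_Y$ for admissible $Y$. Suppose that an assignment with support $Z\subseteq Y$ gives a non-zero value to one of these two words, say $\bv$. A letter $x\in Z$ that is repeated in $\bv$ must occur exactly twice and have value $a$ or $b$. Its occurrences enclose a letter $r$ with value $s$ or $t$, which occurs only once. Thus $\bv[x,r]=xrx$. For either choice of $\bv$, this shows that $x$ is split. So $Z$ contains no dead letter.

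Distinct split letters of $Z$ have distinct values, so there are at most two. If there are two, say $x\mapsto a$ and $y\mapsto b$, then ${}_2x$ precedes ${}_1y$ in $\bv$. This pair is linked, so both words have the order ${}_1x,{}_2x,{}_1y,{}_2y$. All remaining pairs of occurrences of letters in $Z$ are linked. Hence $\bw[Z]=\bu_Y[Z]$, and the two words have the same value.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BFR}
K.~A. Baker, P.~C. Fishburn and F.~S. Roberts.
Partial orders of dimension 2.
\emph{Networks} 2 (1972), 11--28.

\bibitem{DJPS}
B.~A. Davey, M.~Jackson, J.~G. Pitkethly and C.~Szab\'o.
Finite degree: algebras in general and semigroups in particular.
\emph{Semigroup Forum} 83 (2011), 89--110.

\bibitem{Dolinka}
I.~Dolinka.
Finite bands are finitely related.
\emph{Semigroup Forum} 97 (2018), 115--130.

\bibitem{Glasson}
D.~Glasson.
Finitely and non-finitely related words.
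arXiv:2404.10203, 2024.

\bibitem{Jackson}
M.~Jackson.
Finiteness properties of varieties and the restriction to finite algebras.
\emph{Semigroup Forum} 70 (2005), 159--187.

\bibitem{Lee}
E.~W.~H. Lee.
Finitely based monoids obtained from non-finitely based semigroups.
\emph{Univ. Iagel. Acta Math.} 51 (2013), 45--49.

\bibitem{Mayr}
P.~Mayr.
On finitely related semigroups.
\emph{Semigroup Forum} 86 (2013), 613--633.

\bibitem{Perkins}
P.~Perkins.
Bases for equational theories of semigroups.
\emph{J. Algebra} 11 (1969), 298--314.

\bibitem{Sapir}
O.~B. Sapir.
Non-finitely related and finitely related monoids.
arXiv:2502.02157, 2025.

\bibitem{Steindl}
M.~Steindl.
Not all nilpotent monoids are finitely related.
arXiv:2201.02375, 2022.

\end{thebibliography}
\end{document}
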